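\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\def\Dim{\noindent{\bf Proof.}\ }
\def\finedim{\hfill$\square$\medskip}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Fc{\mathcal{F}}
\def\Cc{\mathcal{C}}
\def\Ec{\mathcal{E}}
\def\Lc{\mathcal{L}}
\def\Vc{\mathcal{V}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\allowdisplaybreaks

\begin{document}

\title{Ergodic Control of Infinite Dimensional SDEs\\ under H\"ormander's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with the ergodic limits of stochastic control problems in a Hilbert space when the noise is degenerate, the drift is not monotone and the control acts outside the range of the noise. We ask whether a bracket condition of H\"ormander type can replace strong dissipativity, and find that the answer depends on the number of noises. With one Brownian motion it can: the ergodic dynamic programming equation has a unique solution, and the normalized discounted and finite horizon value functions converge to it. With two Brownian motions it cannot: under the same assumptions the optimal long-run cost may depend on the initial state. For any finite number of noises, ergodicity is restored if the control is updated at discrete times, however close.
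\end{abstract}

\section{Introduction}

We are concerned with the long-run behavior of the controlled equation
\begin{equation}\label{State}
dX_t \ = \ AX_t\,dt+F(X_t,u_t)\,dt+G\,dW_t,\qquad X_0\ =\ x,
\end{equation}
in a real separable Hilbert space $H$, where $W$ is a Brownian motion of finite dimension $d$. The basic question is whether the optimal long-run cost forgets the initial state and is described by an ergodic dynamic programming equation. We address it without the two hypotheses on which the existing theory rests. One is the \emph{structure condition}, which confines the action of the control to the range of $G$. The other is \emph{strong dissipativity}, which makes trajectories with the same noise and the same control approach each other.

Both hypotheses are made in \cite{FHT}. Strong dissipativity is weakened in \cite{DHT,HMR} for nondegenerate noise, and a class of multiplicative and degenerate noises is treated in \cite{GT}; the control still acts through the noise. The structure condition is removed in \cite{CFP}, in finite dimensions, and by Cosso, Guatteri and Tessitore \cite{CGT} in Hilbert spaces. The price is strong dissipativity, a trade-off pointed out in \cite[Example 6.1]{CGT}. In finite dimensions see also \cite{AL}, and \cite{DF} for H\"ormander diffusions controlled along the noise fields.

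For uncontrolled equations there is no such trade-off. Hairer and Mattingly \cite{HM06,HM11} proved that a bracket condition, together with a Lyapunov function and a weak form of irreducibility, gives unique ergodicity; see \cite{NPX} for Feynman--Kac semigroups and \cite{LX} for localized noise. It is natural to expect the same for control problems. However, these proofs compensate a change of the initial state by a variation of the noise that anticipates the future. After such a variation, a control that reacts to the noise is no longer admissible. To our knowledge, it was not known whether this obstacle is real.

We now describe the results. Consider the value functions
\[
v^\beta(x)=\inf_u\E\int_0^\infty e^{-\beta t}\ell(X_t,u_t)\,dt,\qquad
v^T(x)=\inf_u\E\bigg[\int_0^T\ell(X_t,u_t)\,dt+\phi(X_T)\bigg].
\]
We assume that $F$ is smooth and Lipschitz, that the drift is confining at infinity, and that the neighborhoods of some point are visited under every control. We also assume H\"ormander's condition: the Lie brackets of the noise and the drift span a dense subspace of $H$, where only brackets that do not depend on the control are counted. The following holds.
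\begin{itemize}
\item[(i)] If $d=1$, the ergodic equation has a unique normalized solution $(\hat v,\lambda)$, and
\[
\beta v^\beta\to\lambda,\qquad v^\beta-v^\beta(0)\to\hat v,\qquad v^T-\lambda T\to\hat v+c_\phi
\]
as $\beta\to0$ and $T\to\infty$. The constant $\lambda$ is the value of the ergodic control problem, and it is attained (Theorems \ref{T:disc} and \ref{T:long}, Proposition \ref{P:erg}). This covers reaction--diffusion equations with any number of unstable modes, a single noise and arbitrary smooth actuators (Example \ref{Ex}). It remains true for $d\geq2$ if the brackets with the noise bring in one new direction at a time.
\item[(ii)] For every $d\geq2$, statement (i) is false in general. There is a smooth finite dimensional system satisfying all the assumptions for which the optimal long-run cost depends on $x$ (Theorem \ref{T:counter}).
\item[(iii)] For every $d$, statement (i) holds if the control is updated only at the multiples of a period $h=2^{-j}$. As $h\to0$, the ergodic constants decrease to the supremum over $x$ of the long-run values of the original problem (Theorem \ref{T:sampled}).
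\end{itemize}

To prove (i) we take a control for the initial state $x$ and run the same control from a nearby state, with another Brownian motion of the same filtration. We displace the difference of the two trajectories along a vector field, wait for a short time, and undo the displacement. What remains is a bracket, multiplied by the increment of the noise during the wait. By waiting, a scalar increment can be given a prescribed small value, whereas a planar one cannot. The counterexample shows that the controller faces the same limitation.

Several ingredients come from elsewhere. Reflection coupling is due to Lindvall and Rogers \cite{LR}. Its alternation with synchronous coupling, in order to couple iterated integrals, was developed in \cite{BCK,KP,Kendall}, and our induction is closest to the one used by Banerjee and Kendall \cite{BK} for polynomial functionals of planar Brownian motion. Raising the stake until a Brownian integral reaches a target is the doubling strategy, see \cite{Dudley}. The weighted estimate of Section \ref{S:Holder} is a nonlinear counterpart of those in \cite{HM08,HMS}. The first part of (iii) is in the spirit of \cite{HM11}, although our proof uses no Malliavin calculus.

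Our assumptions require more regularity than those of \cite{CGT}, so the present results do not contain theirs. We obtain no rate of convergence. Nor does (ii) decide what happens for a particular model with several noises, such as the Navier--Stokes equations.

The paper is arranged as follows. Section \ref{S:Form} contains the control problems and the assumptions. The coupling is constructed in Section \ref{S:Coupling}, and in Section \ref{S:Holder} it yields a H\"older estimate. Sections \ref{S:Disc} and \ref{S:Long} prove (i), for the discounted and for the finite horizon problem respectively. Section \ref{S:Multi} proves (ii) and (iii).

\section{Discounted and finite horizon optimal control problems}\label{S:Form}

\subsection{General notation}

The norm and the scalar product of $H$, which may be finite dimensional, are $|\cdot|$ and $\langle\cdot,\cdot\rangle$. The set of control actions $U$ is a separable metric space. We denote by $\Cc$ the space of continuous functions $\phi\colon H\to\R$ with $\sup_x e^{-|x|}|\phi(x)|<\infty$. We write $\phi_n\Rightarrow\phi$ if $\phi_n\to\phi$ uniformly on compact sets and $\sup_{n,x}e^{-|x|}|\phi_n(x)|<\infty$. Constants denoted by $C$ may change from line to line, and never depend on the control.

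A \emph{control} consists of a filtered probability space $(\Omega,\Fc,(\Fc_t),\P)$ satisfying the usual conditions, a $d$-dimensional $(\Fc_t)$-Brownian motion $W$, and a progressively measurable $U$-valued process $u$. We denote it simply by $u$.

\subsection{Formulation of the control problems}

\paragraph{State process.} We make the following assumptions on \eqref{State}.
\begin{itemize}
\item[({\bf A.1})] $A$ is self-adjoint and nonpositive, with compact resolvent. We set $H_k=\mathcal D((I-A)^{k/2})$, with norm $|\cdot|_k$, and $H_\infty=\bigcap_kH_k$. The map $G\colon\R^d\to H_\infty$ is linear.
\item[({\bf A.2})] $F\colon H\times U\to H$ is continuous and $|F(x,a)-F(x',a)|\leq L|x-x'|$. For every $k\geq1$, $F(\cdot,a)$ is of class $C^\infty$ from $H_k$ to $H_k$. This map and each of its derivatives are bounded on bounded sets, uniformly in $a$.
\item[({\bf A.3})] There are $C_0,\mu>0$ with $\langle Ax+F(x,a),x\rangle\leq C_0-\mu|x|^2$ for $x\in\mathcal D(A)$ and $a\in U$.
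\end{itemize}
A subset of $H_\infty$ is bounded if it is bounded in every $H_k$. It is then relatively compact in the Fr\'echet space $H_\infty$. Equation \eqref{State} has a unique mild solution $X=X^{x,u}$. As the noise is additive, the solution is defined path by path, also for random initial data.

\begin{Proposition}\label{P:state}
Assume {\bf(A.1)}--{\bf(A.3)}.
\begin{itemize}
\item[\textup{(i)}] $|X_t^{x,u}|\leq e^{-\mu t}|x|+\zeta_t$, where $\zeta_t\geq0$ is a functional of $W$ alone and $\sup_t\E e^{c\zeta_t}<\infty$ for all $c$.
\item[\textup{(ii)}] $|X^{x,u}_t-X^{y,u}_t|\leq e^{Lt}|x-y|$ and $|X^{x,u}_{1/2}-X^{y,u}_{1/2}|_1\leq C|x-y|$.
\item[\textup{(iii)}] Let $D\subset H$ be bounded, $M>0$ and $t_0\in(0,1]$. There is a bounded set $K\subset H_\infty$ such that $X_t\in K$ whenever $X_0\in D$, $t\in[t_0,1]$ and $\sup_{s\leq t}|W_s|\leq M$. If $D$ is bounded in $H_\infty$, one can take $t_0=0$.
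\end{itemize}
\end{Proposition}
\Dim Let $N_t=\int_0^te^{(t-s)(A-I)}G\,dW_s$ and $n_t=(1+|X_t-N_t|^2)^{1/2}$. By ({\bf A.3}),
\[
\dot n_t\leq-\mu n_t+C_0+\mu+(L+1)|N_t|.
\]
Thus (i) holds with $\zeta_t=C(1+|N_t|+\int_0^te^{-\mu(t-s)}|N_s|\,ds)$. The moment bound follows from Jensen's inequality, since $N_t$ is Gaussian and $\sup_t\E|N_t|^2<\infty$. Item (ii) follows from Gronwall's lemma and the estimate $|e^{tA}x|_{k+1}\leq Ct^{-1/2}|x|_k$, valid for $t\leq1$. For (iii), note that $Z=X-GW$ solves $\dot Z=AZ+AGW+F(X,u)$. By the same estimate and ({\bf A.2}), a bound in $H_k$ on $[s,t]$ gives a bound in $H_{k+1}$ on $[s',t]$ for any $s'>s$, and on $[s,t]$ if $X_s$ is bounded in $H_{k+1}$. We conclude by induction on $k$.
\finedim

For measurable $\phi$ with $|\phi(x)|\leq Ce^{|x|}$ we put
\[
\Ec(\phi)\ :=\ \sup_{x\in H}\ \limsup_{t\to\infty}\ \sup_u\ \E\,\phi(X_t^{x,u}).
\]
This functional is finite, monotone and sublinear. Fix $R>0$ and $t_0\in(0,1]$. By (i), and by (iii) applied on $[t-t_0,t]$, the laws of the variables $X_t^{x,u}$ with $t\geq t_0$ and $e^{-\mu(t-t_0)}|x|\leq R$ are tight and have bounded exponential moments. Consequently
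\begin{equation}\label{tight}
\phi_n\Rightarrow0\quad\text{implies}\quad\sup_{|x|\leq R}\,\sup_{t\geq t_0}\,\sup_u\E|\phi_n(X_t^{x,u})|\to0\quad\text{and}\quad\Ec(|\phi_n|)\to0.
\end{equation}

\paragraph{Value functions.} The running cost satisfies:
\begin{itemize}
\item[({\bf A.4})] $\ell\colon H\times U\to\R$ is continuous, $|\ell|\leq M_\ell$, and $\ell$ is Lipschitz in $x$ uniformly in $a$.
\end{itemize}
For $\beta\geq0$ and $\phi\in\Cc$ we define
\[
S_t^\beta\phi(x)\ :=\ \inf_u\E\bigg[\int_0^te^{-\beta s}\ell(X_s^{x,u},u_s)\,ds+e^{-\beta t}\phi(X_t^{x,u})\bigg],\qquad S_t:=S_t^0 .
\]
Then $v^T=S_T\phi$ and, for $\beta>0$, $v^\beta=\lim_{t\to\infty}S_t^\beta0$. We use the dynamic programming principle in its classical form, see \cite[Chapter 3]{Krylov} and \cite[Chapter 2]{FGS}: the operators $S_t^\beta$ form a semigroup on $\Cc$, we have $v^\beta=S_t^\beta v^\beta$, and the infimum does not change if only controls adapted to the natural filtration of $W$ are allowed.

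We recall why the filtration plays no role. Every control is a limit in measure of step controls on dyadic grids, and the costs converge, as in the proof of \cite[Proposition 3.2]{CGT}. On a fixed grid, the optimal cost is given by a backward induction which involves only the laws of the trajectories with constant controls.

\subsection{Brackets and irreducibility}

A \emph{field} is a map $V\colon H_\infty\to H_\infty$ with the following property: for every $k$ there is $m$ such that $V$ extends to a $C^k$ map from $H_m$ to $H_k$, bounded on bounded sets together with its derivatives up to order $k$. A \emph{coefficient} is a real valued map with the same property. In finite dimensions these are just the smooth maps. The drifts $B^a(x):=Ax+F(x,a)$ are fields, with bounds uniform in $a$. If $V$ is a field and $e\in\R^d$, then so are
\[
\partial_eV:=DV\,Ge\qquad\text{and}\qquad[B^a,V]:=DV\,B^a-DB^a\,V .
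\]
The first one is the bracket of $V$ with the constant field $Ge$.

\begin{Definition}\label{D:V}
We denote by $\Vc$ the smallest set of fields that satisfies the following rules.
\begin{itemize}
\item[\textup{(V0)}] It contains the constant fields $Ge$, and is stable under sums and under multiplication by coefficients.
\item[\textup{(V1)}] If it contains $V$, and $\partial_{e'}V$ for all $e'$ orthogonal to a unit vector $e$, then it contains $\partial_eV$.
\item[\textup{(V2)}] If it contains $V$, $\partial_eV$ and $\partial_e\partial_{e'}V$ for all $e,e'$, and if $[B^a,V]$ does not depend on $a$, then it contains $[B^a,V]$.
\end{itemize}
The set $\Vc^\sharp\supset\Vc$ is defined in the same way, with \textup{(V1)} replaced by stability under every $\partial_e$.
\end{Definition}

We consider the following assumptions.
\begin{itemize}
\item[({\bf A.5})] For every $x\in H_\infty$, the space $\{V(x):V\in\Vc\}$ is dense in $H$.
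\item[({\bf A.5}$^\sharp$)] For every $x\in H_\infty$, the space $\{V(x):V\in\Vc^\sharp\}$ is dense in $H$.
\item[({\bf A.6})] There is $x_*\in H$ such that, for every $r>0$,
\[
p(r)\ :=\ \inf_{x\in H}\ \liminf_{t\to\infty}\ \inf_u\ \P\big(|X_t^{x,u}-x_*|<r\big)\ >\ 0 .
\]
\end{itemize}

\begin{Remark}\label{R:d1}
{\rm Without control, ({\bf A.5}$^\sharp$) is the usual parabolic H\"ormander condition. If $d=1$, the side condition in (V1) is empty. Thus $\Vc=\Vc^\sharp$ and \emph{for scalar noise {\bf(A.5)} and {\bf(A.5$^\sharp$)} coincide}. If the control is additive, that is $F(x,a)=F_0(x)+\kappa(a)$, rule (V2) applies to every constant field of $\Vc$, whatever the range of $\kappa$.}
\end{Remark}

\section{Coupled control problems}\label{S:Coupling}

Throughout this section we assume ({\bf A.1})--({\bf A.3}). Given a control, a \emph{coupling} is a progressively measurable process $Q$ with values in the orthogonal $d\times d$ matrices. Then $W':=\int_0^\cdot Q\,dW$ is an $(\Fc_t)$-Brownian motion, so that $(W',u)$ is again a control. The choice $Q=I$ is called synchronous. We let $X$ and $Y$ be the solutions of the state equation driven by $(W,u)$ and $(W',u)$, with $\Fc_0$-measurable initial data, and we set $\rho:=Y-X$.

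\begin{Definition}\label{D:steer}
A field $V$ is \emph{steerable} if for every bounded $K\subset H_\infty$ there are $\nu\geq1$ and $\delta_0\in(0,1)$ with the following property. Let $0<\delta\leq\delta_0$ and $0<r\leq\delta^\nu$. For every control, all initial data and every $\Fc_0$-measurable real variable $c$, there are a coupling and a stopping time $\tau\leq\delta$ such that
\begin{equation}\label{move}
\P\Big(\big|\rho_\tau-e^{\tau A}\rho_0-cV(X_0)\big|>\delta r\ \Big|\ \Fc_0\Big)\leq\delta
\end{equation}
on the event $\{X_0\in K,\ |\rho_0|\leq r,\ |c|\leq r\}$.
\end{Definition}

We call this a \emph{$(\delta,r)$-move by $cV$}. The move \emph{fails} if the three conditions on $X_0$, $\rho_0$, $c$ hold and the error in \eqref{move} exceeds $\delta r$. By shifting the filtration, a move can be started at any bounded stopping time. Moves can therefore be concatenated, and the probabilities of failure add up.

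We shall work on the events
\[
\Omega_s:=\big\{|W_t-W_{t'}|\leq|t-t'|^{2/5}\ \text{ for all }t,t'\in[0,s]\big\},\qquad s\leq1 .
\]
They are independent of $\Fc_0$. By scaling, and since the $\frac25$-H\"older norm of $W$ on $[0,1]$ has a tenth moment, $\P(\Omega_s^c)\leq Cs$. On $\Omega_s\cap\{X_0\in K\}$, Proposition \ref{P:state}(iii) shows that $X_t$ stays, for $t\leq s$, in a bounded set $K'\subset H_\infty$ which depends only on $K$. Hence, in every $H_k$,
\begin{equation}\label{incr}
X_t-X_{t'}=G(W_t-W_{t'})+\int_{t'}^tB^{u_\theta}(X_\theta)\,d\theta=O(|t-t'|^{2/5}).
\end{equation}
Below, all intermediate moves are those associated with $K'$. The symbol $O(\cdot)$ refers to the norm of $H$ unless otherwise stated, with a deterministic constant that depends only on $K$, on the fields involved and on the state equation. No regularity of $Y$ will be needed.

\begin{Lemma}\label{L:sum}
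If $V_1,\dots,V_m$ are steerable, then Definition \ref{D:steer} holds with $cV$ replaced by $\sum_ic_iV_i$ and $|c|$ by $\max_i|c_i|$. The steerable fields satisfy \textup{(V0)}.
\end{Lemma}
\Dim Let $C_1=2+\sum_i\sup_K|V_i|$, and make $m$ consecutive $(\delta^3,C_1r)$-moves, the $i$-th one by $c_iV_i$. This is allowed if $\delta$ is small and $r$ is smaller than a suitable power of $\delta$. On $\Omega_{m\delta^3}$, if none of the first $i$ moves fails, then \eqref{incr} gives, at the end $\tau_i$ of the $i$-th move,
\[
\rho_{\tau_i}=e^{\tau_iA}\rho_0+\sum_{j\leq i}c_jV_j(X_0)+O(r\delta^{6/5}).
\]
In particular $|\rho_{\tau_i}|\leq C_1r$, so that the conditions for the next move hold. The total duration and the probability of the exceptional event are $O(\delta^3)$. This proves the first claim, and stability under sums. If $\varphi$ is a coefficient, a $(\delta^2,Cr)$-move by $c\varphi(X_0)V$ is a $(\delta,r)$-move by $c\varphi V$ for small $\delta$.

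It remains to consider $V=Ge$ with $|e|=1$. Let $r\leq\delta^3$ and $Q=I-2e\otimes e$. Then $W'-W=be$, where $b=-2\langle e,W\rangle$. Put
\[
\tau=\delta^3\wedge\inf\{t\geq0:\ b_t=c\ \text{ or }\ |b_t|=3r/\delta\}.
\]
The probability that $|b|$ reaches $3r/\delta$ before $b$ hits $c$ is at most $\delta/3$. The probability that $b$ does not hit $c$ before time $\delta^3$ is at most $r\delta^{-3/2}\leq\delta^{3/2}$. Thus $b_\tau=c$ with probability at least $1-\delta$. Integrating by parts,
\[
\rho_t=e^{tA}\rho_0+b_t\,Ge+\int_0^te^{(t-s)A}\big(b_s\,AGe+F(Y_s,u_s)-F(X_s,u_s)\big)\,ds .
\]
By Gronwall's lemma $\rho=O(r/\delta)$ on $[0,\tau]$. The integral is therefore $O(r\delta^2)$, and \eqref{move} follows.
\finedim

The next lemma computes what becomes of a displacement that is held for a short time.

\begin{Lemma}\label{L:hold}
Let $V$ be steerable. Let $s$ be small, and let $r\leq s^2$ be so small that an $(s^5,r/s)$-move by a multiple of $V$ is allowed. Suppose $X_0\in K$, $|\rho_0|\leq r$ and $|k|\leq r/s$. Make such a move by $kV$, ending at time $\sigma$, and continue synchronously up to a stopping time $\sigma'\in[\sigma,\sigma+s]$. Set $\Delta=W_{\sigma'}-W_\sigma$ and $\bar x=X_{\sigma'}$. On $\Omega_{2s}$, if the move does not fail,
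\begin{equation}\label{hold}
\rho_{\sigma'}=e^{\sigma'A}\rho_0+k\bigg(V-\partial_\Delta V+\frac12\partial_\Delta^2V-\int_\sigma^{\sigma'}[B^{u_t},V]\,dt\bigg)(\bar x)+O\big(rs+|k|s^{6/5}\big).
\end{equation}
\end{Lemma}
\Dim Let $v=V(X_\sigma)$. Since $\sigma\leq s^5$, \eqref{incr} gives $v=V(X_0)+O(s^2)$. Hence $\rho_\sigma=e^{\sigma A}\rho_0+kv+O(rs)$. For $t\in[\sigma,\sigma']$ we have
\begin{equation}\label{mild}
\rho_t=e^{(t-\sigma)A}\rho_\sigma+\int_\sigma^te^{(t-\theta)A}\big(F(X_\theta+\rho_\theta,u_\theta)-F(X_\theta,u_\theta)\big)\,d\theta .
\end{equation}
It follows first that $\rho_t=O(r/s)$, and then that $\rho_t=kv+O(r)$.

We use the Lipschitz property of $F$ in $H$ to replace $\rho_\theta$ by $kv$, and then Taylor's formula in $H_1$. As $k^2\leq r$, we find
\[
F(X_\theta+\rho_\theta,u_\theta)-F(X_\theta,u_\theta)=k\,D_xF(\bar x,u_\theta)V(\bar x)+O\big(r+|k|s^{2/5}\big).
\]
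The main term is $O(|k|)$ in $H_2$, so the semigroup in \eqref{mild} changes it by $O(|k|s)$. Moreover $e^{(\sigma'-\sigma)A}v=v+(\sigma'-\sigma)AV(\bar x)+O(s^{7/5})$. Therefore
\[
\rho_{\sigma'}=e^{\sigma'A}\rho_0+kv+k\int_\sigma^{\sigma'}DB^{u_t}(\bar x)V(\bar x)\,dt+O\big(rs+|k|s^{7/5}\big).
\]
Finally, by \eqref{incr}, $X_\sigma=\bar x-G\Delta-\int_\sigma^{\sigma'}B^{u_t}(\bar x)\,dt+O(s^{7/5})$ in every $H_m$. Expanding $V$ around $\bar x$, we get
\[
v=\Big(V-\partial_\Delta V+\frac12\partial_\Delta^2V\Big)(\bar x)-\int_\sigma^{\sigma'}DV(\bar x)B^{u_t}(\bar x)\,dt+O(s^{6/5}),
\]
and \eqref{hold} follows.
\finedim

\begin{Proposition}\label{P:steer}
Every field in $\Vc$ is steerable.
\end{Proposition}
\Dim By Lemma \ref{L:sum}, it suffices to show that the steerable fields satisfy (V1) and (V2). We take $s=\delta^{21}$, with $\delta$ small. We take $r\leq\delta^\nu$, with $\nu$ so large that $r\leq s^2$ and that the moves below are allowed. We argue on $\Omega_{2s}$, assuming that none of these moves fails. This excludes an event of probability $O(s)$.

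\medskip\noindent{\bf Step 1: rule (V1).} Let $V':=\partial_eV$. Apply Lemma \ref{L:hold} with
\[
k=rs^{-3/4},\qquad\sigma'=(\sigma+s)\wedge\inf\{t\geq\sigma:\ k\langle e,W_t-W_\sigma\rangle=-c\}.
\]
The level is missed with probability at most $|c|/(k\sqrt s)\leq s^{1/4}$. If it is reached, $-k\,\partial_\Delta V=cV'-k\,\partial_{\Delta'}V$, where $\Delta'$ is the component of $\Delta$ orthogonal to $e$. The second order term and the integral in \eqref{hold} contribute $O(ks^{4/5})=O(rs^{1/20})$. Hence
\begin{equation}\label{before}
\rho_{\sigma'}=e^{\sigma'A}\rho_0+cV'(\bar x)+\Psi(\bar x)+O(rs^{1/20}),
\end{equation}
with $\Psi=k(V-\partial_{\Delta'}V)$.

\medskip\noindent{\bf Step 2: rule (V2).} Let $V':=[B^a,V]$. Apply Lemma \ref{L:hold} with $k=-c/s$ and $\sigma'=\sigma+s$. As $V'$ does not depend on $a$, the integral in \eqref{hold} contributes exactly $cV'(\bar x)$. The remainder is $O(rs^{1/5})$. So \eqref{before} holds with $\Psi=k(V-\partial_\Delta V+\frac12\partial_\Delta^2V)$.

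\medskip\noindent{\bf Conclusion.} In both cases, by the side conditions of the rule, $\Psi$ is a linear combination of finitely many fixed steerable fields. Its coefficients are $\Fc_{\sigma'}$-measurable and $O(r/s)$, and $\rho_{\sigma'}=O(r/s)$. By Lemma \ref{L:sum} we can make an $(s^5,Cr/s)$-move by $-\Psi$, starting at $\sigma'$. It ends at a time $\tau\leq2s$. During this move the semigroup changes $cV'(\bar x)+\Psi(\bar x)$ by $O(rs^4)$. Since $V'(\bar x)=V'(X_0)+O(s^{2/5})$, we obtain
\[
\rho_\tau=e^{\tau A}\rho_0+cV'(X_0)+O(r\delta^{21/20})
\]
outside an event of conditional probability $O(s^{1/4})$. For small $\delta$ this gives \eqref{move}.
\finedim

We now use one move to contract the difference. Fix $M$ such that the event
\[
\Gamma:=\Big\{\sup_{t\leq1/2}|W_t|\leq M\Big\}
\]
has probability at least $1/2$.

\begin{Proposition}\label{P:contract}
Assume also {\bf(A.5)}. For all $R>0$ and $\theta\in(0,1)$ there are $\eps_0,\gamma\in(0,1)$ with the following property. Let $X_0=x$ and $Y_0=y$, with $|x|\leq R$ and $\eps:=|x-y|\in(0,\eps_0]$. For every control there are a coupling and an event $N$ with $\P(N)\leq\eps^\gamma$ such that, outside $N$,
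\begin{itemize}
\item[\textup{(i)}] $|\rho_t|\leq e^L\eps$ for all $t\in[0,1]\setminus(\frac12,\frac12+\eps^\gamma)$, and in particular for $t=1$;
\item[\textup{(ii)}] $|\rho_1|\leq\theta\eps$ on $\Gamma$.
\end{itemize}
\end{Proposition}
\Dim We use the synchronous coupling up to time $1/2$, and up to time $1$ on $\Gamma^c$. By Proposition \ref{P:state}, on $\Gamma$ the variable $X_{1/2}$ lies in a compact set $K\subset H_\infty$, and $\rho_{1/2}/\eps$ lies in a compact set $D\subset H$. These sets do not depend on $x$, $y$ or $u$.

Let $\theta'=\theta e^{-L}/2$. By ({\bf A.5}), for each $(\bar x,v)\in K\times D$ there is $V\in\Vc$ with $|v+V(\bar x)|<\theta'$. This inequality is an open condition, so finitely many fields $V_1,\dots,V_m$ suffice. On $\Gamma$, let $i$ be the first index with $|\rho_{1/2}+\eps V_i(X_{1/2})|<\theta'\eps$. It is $\Fc_{1/2}$-measurable.

By Proposition \ref{P:steer} and Lemma \ref{L:sum}, for small $\eps$ we can make a $(\delta,r)$-move by $\eps V_i$ at time $1/2$, with $r=e^L\eps$ and $\delta=r^{1/\nu}$. Let $N$ be the event that it fails. On $\Gamma\setminus N$, at the end of the move,
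\[
\rho_{1/2+\tau}=e^{\tau A}\big(\rho_{1/2}+\eps V_i(X_{1/2})\big)+O(\delta\eps).
\]
Hence $|\rho_{1/2+\tau}|\leq2\theta'\eps$ for small $\eps$. We continue synchronously, which multiplies this bound by at most $e^L$. The claim follows with $\gamma=1/(2\nu)$ and $\eps_0$ small.
\finedim

\section{H\"older estimate of the value functions}\label{S:Holder}

For $\alpha\in(0,1]$ we set
\[
\|\phi\|_\alpha:=\sup_{x}\frac{|\phi(x)|}{e^{\alpha|x|}},\qquad[\phi]_\alpha:=\sup_{0<|x-y|\leq1}\frac{\phi(y)-\phi(x)}{|x-y|^\alpha\,e^{\alpha|x|}} .
\]
The following inequality replaces the uniform Lipschitz bound that strong dissipativity provides in \cite{CGT}.

\begin{Proposition}\label{P:Holder}
Assume {\bf(A.1)}--{\bf(A.5)}. There are $\alpha,q\in(0,1)$ and $C$ such that, for all $\beta\in[0,1]$ and all $\phi$ with $\|\phi\|_\alpha+[\phi]_\alpha<\infty$,
\begin{equation}\label{LY}
[S_1^\beta\phi]_\alpha\ \leq\ q\,[\phi]_\alpha+C\,(1+\|\phi\|_\alpha).
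\end{equation}
\end{Proposition}
\Dim {\bf Step 1: choice of the constants.} Take $R$ so large and $\theta$ so small that
\[
\Xi_0:=\zeta_1+L+1_\Gamma\log\theta\qquad\text{and}\qquad\Xi_1:=\zeta_1+L-(1-e^{-\mu})R
\]
have negative mean. Let $\eps_0\leq e^{-L}$ and $\gamma$ be given by Proposition \ref{P:contract}. The laws of $\Xi_0$ and $\Xi_1$ do not depend on the control and have all exponential moments. So we can fix $\alpha\in(0,\gamma/2]$ with
\[
q:=\max\big(\E e^{\alpha\Xi_0},\E e^{\alpha\Xi_1}\big)<1 .
\]

\noindent{\bf Step 2: the estimate.} Let $\eps=|x-y|\in(0,1]$. By Proposition \ref{P:state}(i) we have $\|S_1^\beta\phi\|_\alpha\leq C(1+\|\phi\|_\alpha)$, which settles the case $\eps>\eps_0$.

Let $\eps\leq\eps_0$ and take any control. If $|x|\leq R$, we use the coupling of Proposition \ref{P:contract} and put $j=0$. If $|x|>R$, we use the synchronous coupling and put $N=\emptyset$ and $j=1$. Since $(W',u)$ is a control,
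\[
S_1^\beta\phi(y)-S_1^\beta\phi(x)\leq\sup_u\E\bigg[\int_0^1|\ell(Y_t,u_t)-\ell(X_t,u_t)|\,dt+\big(\phi(Y_1)-\phi(X_1)\big)^+\bigg].
\]
The integral has mean at most $C\eps^\gamma$, because $\ell$ is bounded and Lipschitz. Outside $N$ we have $|\rho_1|\leq1$ and $|\rho_1|e^{|X_1|}\leq\eps\,e^{|x|+\Xi_j}$. Thus
\[
\E\big[1_{N^c}(\phi(Y_1)-\phi(X_1))^+\big]\leq q\,[\phi]_\alpha\,\eps^\alpha e^{\alpha|x|}.
\]
On $N$ we use the Cauchy--Schwarz inequality and Proposition \ref{P:state}(i), for both $X$ and $Y$. This gives a contribution of at most $C\|\phi\|_\alpha\eps^{\gamma/2}$. As $\alpha\leq\gamma/2$, \eqref{LY} follows.
\finedim

From now on $\alpha$ is the exponent in \eqref{LY}. Irreducibility enters through the following lemma.

\begin{Lemma}\label{L:max}
Assume {\bf(A.1)}--{\bf(A.3)} and {\bf(A.6)}. Let $(z_t)_{t\geq0}$ be an equicontinuous family of functions on $H$ with $|z_t(x)|\leq Ce^{|x|}$. Suppose that, for all $s,t\geq0$ and $x\in H$,
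\begin{equation}\label{two}
\inf_u\E\,z_t(X_s^{x,u})\ \leq\ z_{t+s}(x)\ \leq\ \sup_u\E\,z_t(X_s^{x,u}).
\end{equation}
Then $z_t$ converges to a constant as $t\to\infty$, uniformly on compact sets.
\end{Lemma}
\Dim Let $\overline m=\sup_x\limsup_tz_t(x)$. Letting $s\to\infty$ in \eqref{two}, we get $\overline m\leq\Ec(z_t)$ for every $t$. In particular $\overline m$ is finite. By equicontinuity $(z_t-\overline m)^+\Rightarrow0$, and so $\Ec((z_t-\overline m)^+)\to0$ by \eqref{tight}.

Suppose that $z_t(x_*)\leq\overline m-2\eta$ along a sequence $t\to\infty$, with $\eta>0$. Then $z_t\leq\overline m-\eta$ on a fixed ball of center $x_*$ and radius $r$. Along that sequence,
\[
\overline m\leq\Ec(z_t)\leq\overline m+\Ec\big((z_t-\overline m)^+\big)-\eta\,p(r),
\]
which is impossible. Hence $z_t(x_*)\to\overline m$. The same argument for $-z_t$ gives $z_t(x_*)\to\inf_x\liminf_tz_t(x)$. The two limits are equal, so $z_t$ converges pointwise to a constant. Equicontinuity gives uniformity on compact sets.
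\finedim

\section{Asymptotic behavior of the discounted problem and the ergodic equation}\label{S:Disc}

The ergodic equation for a pair $(\hat v,\lambda)\in\Cc\times\R$ is
\begin{equation}\label{ergodic}
\hat v(x)\ =\ \inf_u\E\bigg[\int_0^t\big(\ell(X_s^{x,u},u_s)-\lambda\big)\,ds+\hat v(X_t^{x,u})\bigg],\qquad x\in H,\ t\geq0,
\end{equation}
that is, $S_t\hat v=\hat v+\lambda t$. Under strong dissipativity, this is the identity satisfied by the maximal solution of the constrained ergodic BSDE, see \cite[Theorem 5.2]{CGT}.

\begin{Theorem}\label{T:disc}
Assume {\bf(A.1)}--{\bf(A.6)}. Equation \eqref{ergodic} has exactly one solution $(\hat v,\lambda)\in\Cc\times\R$ with $\hat v(0)=0$. The function $\hat v$ is H\"older continuous on bounded sets, and $|\hat v(x)|\leq C\log(2+|x|)$. As $\beta\to0$,
\[
\beta v^\beta\to\lambda\qquad\text{and}\qquad v^\beta-v^\beta(0)\to\hat v,
\]
uniformly on compact sets.
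\end{Theorem}
\Dim Let $\beta\in(0,1]$ and $\hat v^\beta=v^\beta-v^\beta(0)$.

\medskip\noindent{\bf Step 1: regularity.} The functions $S_n^\beta0$, $n\in\N$, are bounded by $M_\ell/\beta$. By \eqref{LY} their seminorms are bounded in $n$, so that $[v^\beta]_\alpha<\infty$. Since $\hat v^\beta$ and $S_1^\beta\hat v^\beta$ differ by a constant, \eqref{LY} gives
\begin{equation}\label{reg}
[\hat v^\beta]_\alpha\leq C\big(1+\|\hat v^\beta\|_\alpha\big),
\end{equation}
with $C$ independent of $\beta$. Moreover, from $v^\beta=S_t^\beta v^\beta$ and $|v^\beta|\leq M_\ell/\beta$,
\begin{equation}\label{almost}
\Big|\hat v^\beta(x)-\inf_u\E\,\hat v^\beta(X_t^{x,u})\Big|\leq2M_\ell\,t .
\end{equation}

\noindent{\bf Step 2: the norms $\|\hat v^\beta\|_\alpha$ are bounded.} Otherwise $M_n:=\|\hat v^{\beta_n}\|_\alpha\to\infty$ along some sequence. The functions $w_n=\hat v^{\beta_n}/M_n$ are equicontinuous by \eqref{reg}. As $H$ is separable, we may assume that $w_n\Rightarrow w$. By \eqref{almost} and \eqref{tight}, $w(x)=\inf_u\E\,w(X_t^{x,u})$ for all $t$. Lemma \ref{L:max}, applied to the constant family $z_t=w$, shows that $w$ is constant. Hence $w=0$.

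By Proposition \ref{P:state}(i) there is $R$ such that $\E e^{\alpha|X_1^{x,u}|}\leq\frac12e^{\alpha|x|}$ for $|x|\geq R$. By \eqref{almost},
\[
|w_n(x)|\leq\frac{2M_\ell}{M_n}+\sup_u\E|w_n(X_1^{x,u})| .
\]
The last term is at most $\frac12e^{\alpha|x|}$ for $|x|\geq R$. For $|x|\leq R$ it tends to zero uniformly, by \eqref{tight}. Thus $\limsup_n\|w_n\|_\alpha\leq\frac12$, which contradicts $\|w_n\|_\alpha=1$.

\medskip\noindent{\bf Step 3: existence.} By Step 2 and \eqref{reg}, every sequence $\beta\to0$ has a subsequence along which $\hat v^\beta\Rightarrow\hat v$ and $\beta v^\beta(0)\to\lambda$, with $\|\hat v\|_\alpha+[\hat v]_\alpha<\infty$. Using \eqref{tight}, we pass to the limit in
\[
\hat v^\beta=S_t^\beta\hat v^\beta-(1-e^{-\beta t})v^\beta(0)
\]
and obtain \eqref{ergodic}. The logarithmic bound follows from \eqref{ergodic} with $t=\mu^{-1}\log(1+|x|)$ and from Proposition \ref{P:state}(i).

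\medskip\noindent{\bf Conclusion.} Let $(v',\lambda')$ be another solution. The difference $S_tv'(x)-S_t\hat v(x)$ is bounded in $t$, so that $\lambda'=\lambda$. The constant family $z_t=v'-\hat v$ then satisfies \eqref{two}, and $v'-\hat v$ is constant by Lemma \ref{L:max}. This proves uniqueness. In particular, the limits in Step 3 do not depend on the subsequence.
\finedim

\section{Long-time asymptotics of the finite horizon problem and the ergodic control problem}\label{S:Long}

\begin{Theorem}\label{T:long}
Assume {\bf(A.1)}--{\bf(A.6)}. For every $\phi\in\Cc$ there is a constant $c_\phi$ such that $v^T=S_T\phi$ satisfies
\[
\lim_{T\to\infty}\big(v^T(x)-\lambda T\big)\ =\ \hat v(x)+c_\phi,
\]
uniformly on compact sets.
\end{Theorem}
\Dim Put $z_t=S_t\phi-\lambda t-\hat v=S_t\phi-S_t\hat v$. This family satisfies \eqref{two}, by the semigroup property.

Suppose first that $\phi$ is bounded and Lipschitz. Since $|z_t(x)|\leq\sup_u\E|\phi-\hat v|(X_t^{x,u})$, the norms $\|z_t\|_\alpha$ are bounded. Applying \eqref{LY} to $S_t\phi-\lambda t$ gives
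\[
[S_{t+1}\phi]_\alpha\leq q\,[S_t\phi]_\alpha+C .
\]
For $t\leq1$ the functions $S_t\phi$ are uniformly Lipschitz, by Proposition \ref{P:state}(ii). Hence $\sup_t[S_t\phi]_\alpha<\infty$, and Lemma \ref{L:max} applies.

For general $\phi\in\Cc$, truncation and inf-convolution give bounded Lipschitz functions $\phi_n\Rightarrow\phi$. By \eqref{tight}, $S_t\phi_n\to S_t\phi$ uniformly for $t\geq1$ and $x$ in bounded sets. So the constants $c_{\phi_n}$ converge, and the claim follows.
\finedim

\begin{Proposition}\label{P:erg}
Assume {\bf(A.1)}--{\bf(A.6)} and let $x\in H$. Every control satisfies
\[
\liminf_{T\to\infty}\frac1T\,\E\int_0^T\ell(X_t^{x,u},u_t)\,dt\ \geq\ \lambda,
\]
and there is a control for which the limit exists and equals $\lambda$.
\end{Proposition}
\Dim The inequality follows from Theorem \ref{T:long} with $\phi=0$. For $n\in\N$ and $y\in H$, choose a control adapted to $W$ whose cost exceeds $S_1\hat v(y)$ by less than $2^{-n}$. By continuity, it has the same property for initial states near $y$. Countably many such neighborhoods cover $H$, so the choice can be made measurably. On $[n,n+1]$ we use the control attached to $X_n$. Then \eqref{ergodic} yields
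\[
\E\bigg[\int_0^n\ell(X_t,u_t)\,dt+\hat v(X_n)\bigg]\leq\hat v(x)+\lambda n+2 .
\]
Since $\E|\hat v(X_n)|$ is bounded, this control has the required property.
\finedim

\begin{Example}\label{Ex}
{\rm Let $W$ be a scalar Brownian motion. On $[0,1]$, with Neumann boundary conditions, consider
\[
dX(t,\xi)=\big[\partial_\xi^2X-X+f(X)+\kappa(u_t)(\xi)\big]\,dt+g(\xi)\,dW_t,\qquad g(\xi)=e^{\cos\pi\xi}.
\]
Here $f(s)=\sum_{|k|\leq n}c_ke^{ik\omega s}$ is any nonconstant real trigonometric polynomial, with $\omega>0$ and $c_n\neq0$. The map $\kappa\colon U\to H_\infty$ is any bounded continuous map. For instance, one can take $f(s)=\Lambda\sin s$ with $\Lambda$ arbitrarily large, and finitely many smooth actuators unrelated to $g$.

We take $H=L^2(0,1)$ and $A=\partial_\xi^2-I$. Then $H_k$ consists of the even $2$-periodic functions of Sobolev class $k$. It is an algebra for $k\geq1$, and ({\bf A.1})--({\bf A.3}) hold.

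We check ({\bf A.5}). The bracket $[B^a,g](x)=-Ag-gf'(x)$ does not depend on $a$. By Remark \ref{R:d1}, $\Vc$ contains the fields $g^jf^{(j)}(x)$, $j\geq2$. Suppose that $h\neq0$ is orthogonal to all of them at some $x$. By analyticity, $\int_0^1hg^2f''(x+sg)\,d\xi=0$ for all real $s$. Up to a constant factor, this function of $s$ is the Fourier transform of the measure
\[
\sum_{|k|\leq n}k^2c_k\,(k\omega g)_*\big(hg^2e^{ik\omega x}\,d\xi\big),
\]
which therefore vanishes. Let $g^*>0$ be the essential supremum of $g$ on $\{h\neq0\}$. Only the term $k=n$ charges the half-line $((n-1)\omega g^*,\infty)$. As $g$ is injective, $h=0$ almost everywhere on $\{g>(n-1)g^*/n\}$. This contradicts the definition of $g^*$.

We check ({\bf A.6}), with $x_*=0$. The eigenvalues of $A$ are simple and all the cosine coefficients of $g$ are positive. Hence, for every $t_0>0$, the Gaussian variable $Z=\int_0^{t_0}e^{(t_0-s)A}g\,dW_s$ has full support. Given $r$, choose $t_0$ with $t_0\sup|F|<r/2$. There is a compact set $K$ such that $\liminf_t\inf_u\P(X_t^{x,u}\in K)\geq\frac12$ for all $x$. Conditioning on $\Fc_t$, we get
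\[
p(r)\geq\frac12\inf_{y\in K}\P\big(|e^{t_0A}y+Z|<r/2\big)>0,
\]
because the last probability is positive and lower semicontinuous in $y$.

Theorems \ref{T:disc} and \ref{T:long} and Proposition \ref{P:erg} thus hold for every cost satisfying ({\bf A.4}).}
\end{Example}

\section{Noise of dimension two or more}\label{S:Multi}

For $d=1$, the results above hold under H\"ormander's condition ({\bf A.5}$^\sharp$). We now examine what this condition gives for $d\geq2$. In this section $v^T=S_T0$, unless another final cost is specified.

\subsection{Failure of ergodicity}

\begin{Theorem}\label{T:counter}
For every $d\geq2$ there is a control problem in $H=\R^{d+5}$, with $U=[-1,1]$, which satisfies {\bf(A.1)}--{\bf(A.4)}, {\bf(A.5$^\sharp$)} and {\bf(A.6)}, and such that
\[
v^T(0)=0\quad\text{and}\quad v^\beta(0)=0\qquad\text{for all }T,\beta>0,
\]
whereas, for every $x$ in an open dense set,
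\[
\liminf_{T\to\infty}\frac{v^T(x)}T\geq\frac1{10}\qquad\text{and}\qquad\liminf_{\beta\to0}\beta v^\beta(x)\geq\frac1{10}.
\]
In particular, the ergodic equation \eqref{ergodic} has no solution in $\Cc\times\R$.
\end{Theorem}
\Dim It suffices to treat $d=2$, since independent Ornstein--Uhlenbeck coordinates can be added.

\medskip\noindent{\bf Step 1: the system.} For $p\in\R^2$ let
\[
\Theta(p)=\frac{(2p_1,\,2p_2,\,|p|^2-1)}{1+|p|^2},\qquad m(p)=10\sin^2p_2,\qquad\Lc=\frac12\Delta-p\cdot\nabla .
\]
The map $\Theta$ is the inverse stereographic projection onto the unit sphere. It is conformal: the two columns of $D\Theta$ are orthogonal and have the same length. The functions $\Theta$ and $\Lc\Theta$ are rational, and are bounded with all their derivatives. Let $\psi\colon[0,\infty)\to[0,1]$ be smooth, with $\psi=0$ on $[0,2]$ and $\psi=1$ on $[3,\infty)$.

The state is $(p,w,z,y)\in\R^2\times\R\times\R\times\R^3$, the running cost is $\ell=\psi(|y|)$, and
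\begin{align*}
dp&=-p\,dt+dW,\\
\dot w&=-w+(u+\sin p_1)\sin p_2,\\
\dot z&=-z+\tanh w,\\
\dot y&=-y+m(p)\big(1-\psi(|y|)\big)y-\tanh z\ \Lc\Theta(p)\\
&\qquad+\big[(m(p)-1)\tanh z-(\tanh w-z)\sech^2z\big]\Theta(p).
\end{align*}
The drift is $-x$ plus a smooth function which is bounded with all its derivatives. So ({\bf A.1})--({\bf A.4}) hold, with $A=0$. The last equation is designed so that $\bar y:=y+\tanh z\ \Theta(p)$ satisfies, by It\^o's formula,
\begin{equation}\label{ybar}
d\bar y=\big[(m(p)-1)\bar y-m(p)\,\ell\,y\big]\,dt+\tanh z\ D\Theta(p)\,dW .
\end{equation}

\noindent{\bf Step 2: assumption (A.6).} After a time that depends only on the initial state, $|(w,z,y)|$ is bounded by a universal constant. Suppose that $t-T$ is beyond that time and that $|p|\leq\eta\leq1$ on $[t-T,t]$. On this interval, for every control,
\[
|\dot w+w|\leq2\eta,\qquad|\dot z+z|\leq|w|,\qquad|\dot y+y|\leq C(\eta+|w|+|z|).
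\]
Hence $|X_t|\leq C\eta+C(1+T)^2e^{-T}$. As $t\to\infty$, the probability of this event for the process $p$ tends to a positive limit, which does not depend on the initial state. Thus ({\bf A.6}) holds with $x_*=0$.

\medskip\noindent{\bf Step 3: assumption (A.5$^\sharp$).} We write vector fields as derivations. The set $\Vc^\sharp$ contains $\partial_{p_1}$ and $\partial_{p_2}$, and is stable under differentiation in $p$. The bracket $[B^a,\partial_{p_1}]$ does not depend on $a$. Up to its sign and to its $p$-component, it equals
\[
h_0(p)\,\partial_w+\sum_{j=1}^nh_j(p)\,\Phi_j(w,z)\cdot\partial_y,\qquad h_0(p)=\cos p_1\sin p_2 .
\]
Here the $\Phi_j$ are smooth, and $h_1,\dots,h_n$ is a basis of the space spanned by the components of $\partial_{p_1}\Theta$, $m\,\partial_{p_1}\Theta$ and $\partial_{p_1}\Lc\Theta$. These functions are rational in $p_1$, so $h_0,\dots,h_n$ are linearly independent. They are also real analytic. Therefore, at any given point $\bar p$, the derivatives of $(h_0,\dots,h_n)$ of all orders span $\R^{n+1}$.

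We select $n+1$ derivatives that form a basis and invert the corresponding matrix near $\bar p$. This shows that $\varphi(p)\,\partial_w\in\Vc^\sharp$ for some smooth $\varphi$ equal to $1$ near $\bar p$. The bracket $[B^a,\varphi\,\partial_w]$ does not depend on $a$. For $p$ near $\bar p$ it equals
\[
\partial_w-\sech^2w\ \big(\partial_z-\sech^2z\ \Theta(p)\cdot\partial_y\big).
\]
Its derivatives in $p$ span the $y$-directions, since $\Theta$ is analytic and its range is not contained in a plane. The bracket itself then provides $\partial_z$. Thus $\Vc^\sharp$ spans $\R^7$ at every point.

\medskip\noindent{\bf Step 4: the values.} Starting from the origin, the control $u=-\sin p_1$ keeps $w$, $z$ and $y$ equal to zero. As $\ell\geq0$, we get $v^T(0)=v^\beta(0)=0$.

Now start from a point $x$ with $\bar y\neq0$, and take any control. Let $\Pi$ be the orthogonal projection onto a plane of $\R^3$. The trace on that plane of the Hessian of $\log|\cdot|$ at $\bar y$ is
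\[
\frac2{|\bar y|^2}\bigg(1-\frac{|\Pi\bar y|^2}{|\bar y|^2}\bigg)\geq0 .
\]
By conformality, the It\^o correction in $d\log|\bar y|$ is therefore nonnegative. Where $\ell\neq0$ we have $|y|\geq2$, and so $|y|\leq2|\bar y|$. Let $\tau_n$ be the first time at which $|\bar y|=1/n$. For large $n$, \eqref{ybar} gives
\begin{equation}\label{log}
\E\log|\bar y_{T\wedge\tau_n}|\ \geq\ \log|\bar y_0|+\E\int_0^{T\wedge\tau_n}\big(m(p_t)-1-20\,\ell\big)\,dt .
\end{equation}
The process $|\bar y|$ is bounded by a constant $C_x\geq1$. So the left-hand side is at most $\log C_x-\P(\tau_n\leq T)\log n$, while the right-hand side is bounded below uniformly in $n$. It follows that $\P(\tau_n\leq T)\to0$. Letting $n\to\infty$ in \eqref{log}, we find
\[
20\,\E\int_0^T\ell\,dt\ \geq\ \int_0^T\big(\E\,m(p_t)-1\big)\,dt-\log\frac{C_x}{|\bar y_0|}.
\]
Since $\E\,m(p_t)\to5(1-e^{-1})>3$, we conclude that $\E\int_0^T\ell\,dt\geq T/10-C'_x$ for every control and every $T$. Integrating against $\beta^2e^{-\beta T}dT$ gives $\beta v^\beta(x)\geq1/10-\beta C'_x$.

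Finally, a solution of \eqref{ergodic} would imply $v^T(x)/T\to\lambda$ for every $x$, as in the conclusion of the proof of Theorem \ref{T:disc}.
\finedim

\subsection{Sampled controls}

The control $u=-\sin p_1$ used above reacts to the noise instantaneously. We show that, under ({\bf A.5}$^\sharp$), ergodicity cannot fail without such a reaction. Let $h=2^{-j}$ with $j\geq1$. A control is \emph{$h$-sampled} if $u_t=u_{nh}$ for $t\in[nh,(n+1)h)$ and all $n\in\N$.

\begin{Theorem}\label{T:sampled}
Let $d$ be arbitrary, and assume {\bf(A.1)}--{\bf(A.4)}, {\bf(A.5$^\sharp$)} and {\bf(A.6)}. If only $h$-sampled controls and times in $h\N$ are considered, then Theorems \ref{T:disc} and \ref{T:long} and Proposition \ref{P:erg} hold, with an ergodic constant $\lambda_h$. Moreover, the value functions $v^T$ of the original problem satisfy
\begin{equation}\label{limit}
\lim_{h\to0}\lambda_h\ =\ \sup_{x\in H}\liminf_{T\to\infty}\frac{v^T(x)}T\ =\ \sup_{x\in H}\limsup_{T\to\infty}\frac{v^T(x)}T .
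\end{equation}
\end{Theorem}
\Dim {\bf Step 1: anticipating moves.} We call a field \emph{weakly steerable} if Definition \ref{D:steer} holds with three changes.
\begin{itemize}
\item Only controls equal to $u_0$ throughout the move are considered.
\item The time $\tau\leq\delta$ is deterministic and depends only on $V$, $K$ and $\delta$.
\item On $[0,\tau]$, the process $W'$ may be any measurable function of $\Fc_0$-measurable data and of the path $W|_{[0,\tau]}$, provided that it is a Brownian motion conditionally on $\Fc_0$.
\end{itemize}
Lemma \ref{L:sum} holds for this notion with the same proof. For $V=Ge$ it suffices to freeze $b$ at the stopping time and continue up to time $\delta^3$. Lemma \ref{L:hold} is a pathwise computation and remains valid. The proof of (V2) uses a deterministic waiting time, so it also carries over. We show that $\partial_eV$ is weakly steerable whenever $V$ is, for every unit vector $e$.

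Let $s=\delta^{21}$. We make $d$ consecutive rounds. The $i$-th round consists of a move by $k_iV$, a synchronous wait of length $s$, and a move by $-k_iV$. All these moves have parameters $(s^5,Cr_1/s)$, where $r_1=Crs^{-7/20}$. The waiting intervals are deterministic. Let $\Delta_1,\dots,\Delta_d$ be the increments of $W$ over them.

The matrix with columns $s^{-1/2}\Delta_i$ is standard Gaussian. Except with probability $O(s^{1/4})$, its inverse has norm at most $s^{-1/4}$. In that case we choose the $k_i$ so that
\[
\sum_ik_i\Delta_i=-ce,\qquad\text{and then}\quad|k_i|\leq rs^{-3/4}.
\]
Otherwise we put $k_i=0$. Each move is performed conditionally on the past and on the paths of $W$ over all the waiting intervals. Its own noise is independent of this information, so \eqref{move} applies to it, and its output is conditionally Brownian. Since $W'$ and $W$ have the same increments on the waiting intervals, $W'$ is a Brownian motion conditionally on $\Fc_0$.

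On $\Omega_{2ds}$ we have $|k_i\Delta_i|\leq rs^{-7/20}$. Suppose that no move fails, and apply Lemma \ref{L:hold} with $r_1$ in place of $r$. By induction on $i$, at the end $\tau_i$ of the $i$-th round,
\[
\rho_{\tau_i}=e^{\tau_iA}\rho_0-\sum_{l\leq i}k_l\,\partial_{\Delta_l}V(X_0)+O(rs^{1/20}).
\]
In particular $|\rho_{\tau_i}|\leq r_1$, if the constant in $r_1$ is large enough and $\delta$ is small. For $i=d$ the sum equals $-c\,\partial_eV(X_0)$, which gives \eqref{move}. Thus every field in $\Vc^\sharp$ is weakly steerable.

\medskip\noindent{\bf Step 2: ergodicity.} Repeat the proof of Proposition \ref{P:contract} for an $h$-sampled control, with $\eps_0$ so small that $\delta\leq h$. The move then takes place inside the sampling interval $[\frac12,\frac12+h)$, where the control is constant. On each interval $[nh,(n+1)h]$, the increments of $W'$ are $\Fc_{(n+1)h}$-measurable and, conditionally on $\Fc_{nh}$, Brownian. So $W'$ is a Brownian motion for the filtration given by
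\[
\Fc'_t=\Fc_{nh}\vee\sigma(W'_s:s\leq t),\qquad t\in[nh,(n+1)h),
\]
after the usual augmentation. Hence $(W',u)$ is an $h$-sampled control. This is the only property of the coupling, besides Proposition \ref{P:contract}, that is used in Sections \ref{S:Holder}--\ref{S:Long}. The proofs there apply without change for times in $h\N$.

\medskip\noindent{\bf Step 3: the limit.} Let $\lambda^-\leq\lambda^+$ be the two suprema in \eqref{limit}. Restricting the controls increases the value, so $\lambda_h$ decreases with $h$ and $\lambda^+\leq\lambda_h$.

Fix $\lambda'>\lambda^-$ and $\eta>0$. By tightness there is a compact set $K$ with $\P(X_n^{0,u}\notin K)\leq\eta$ for all $n\in\N$ and all $u$. For each $x\in K$ there is an integer $T_x\geq1$ with $v^{T_x}(x)<\lambda'T_x$. So there is a sampled control, adapted to $W$, whose cost on $[0,T_x]$ is less than $\lambda'T_x$. It has this property for all initial states in a neighborhood of $x$. Finitely many of these neighborhoods cover $K$, and the corresponding controls are all $h$-sampled for some $h$.

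We start from $0$ and proceed by blocks. If the state at the beginning of a block is in $K$, we use one of these controls for the corresponding time. Otherwise we use a fixed action for one unit of time. The conditional mean of $\int(\ell-\lambda')\,dt$ over a block is negative in the first case, and at most $M_\ell+|\lambda'|$ in the second. The blocks start at integer times and have bounded length. Summing over those that start before time $n$, we obtain
\[
\E\int_0^n\big(\ell(X_t,u_t)-\lambda'\big)\,dt\leq(M_\ell+|\lambda'|)\,\eta\,n+C .
\]
Hence $\lambda_h\leq\lambda'+(M_\ell+|\lambda'|)\eta$. It follows that $\lim_{h\to0}\lambda_h\leq\lambda^-$, and \eqref{limit} is proved.
\finedim

\begin{Remark}
{\rm Theorem \ref{T:sampled} applies to the system of Theorem \ref{T:counter}. For that system every sampled problem is ergodic, with $\lambda_h\geq1/10$, while the long-run value at the origin is $0$. Thus the limits $h\to0$ and $T\to\infty$ do not commute. Under ({\bf A.5}), and in particular for scalar noise, they do: Theorem \ref{T:long} and \eqref{limit} give $\lambda_h\to\lambda$.}
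\end{Remark}

\begin{thebibliography}{99}

\bibitem{AL} M. Arisawa and P.-L. Lions. On ergodic stochastic control. \emph{Comm. Partial Differential Equations}, 23:2187--2217, 1998.

\bibitem{BK} S. Banerjee and W. S. Kendall. Coupling polynomial Stratonovich integrals: the two-dimensional Brownian case. \emph{Electron. J. Probab.}, 23, 2018. arXiv:1705.01600.

\bibitem{BCK} G. Ben Arous, M. Cranston and W. S. Kendall. Coupling constructions for hypoelliptic diffusions: two examples. In \emph{Stochastic Analysis}, Proc. Sympos. Pure Math. 57, pages 193--212. Amer. Math. Soc., 1995.

\bibitem{CFP} A. Cosso, M. Fuhrman and H. Pham. Long time asymptotics for fully nonlinear Bellman equations: a backward SDE approach. \emph{Stochastic Process. Appl.}, 126:1932--1973, 2016.

\bibitem{CGT} A. Cosso, G. Guatteri and G. Tessitore. Ergodic control of infinite dimensional SDEs with degenerate noise. arXiv:1804.01752, 2018.

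\bibitem{DHT} A. Debussche, Y. Hu and G. Tessitore. Ergodic BSDEs under weak dissipative assumptions. \emph{Stochastic Process. Appl.}, 121:407--426, 2011.

\bibitem{DF} F. Dragoni and E. Feleqi. Ergodic mean field games with H\"ormander diffusions. arXiv:1707.07078, 2017.

\bibitem{Dudley} R. M. Dudley. Wiener functionals as It\^o integrals. \emph{Ann. Probab.}, 5:140--141, 1977.

\bibitem{FGS} G. Fabbri, F. Gozzi and A. \'Swi\c{e}ch. \emph{Stochastic Optimal Control in Infinite Dimension}. Springer, 2017.

\bibitem{FHT} M. Fuhrman, Y. Hu and G. Tessitore. Ergodic BSDEs and optimal ergodic control in Banach spaces. \emph{SIAM J. Control Optim.}, 48:1542--1566, 2009.

\bibitem{GT} G. Guatteri and G. Tessitore. Ergodic BSDEs with multiplicative and degenerate noise. arXiv:1910.05028, 2019.

\bibitem{HM06} M. Hairer and J. C. Mattingly. Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing. \emph{Ann. of Math.}, 164:993--1032, 2006.

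\bibitem{HM08} M. Hairer and J. C. Mattingly. Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations. \emph{Ann. Probab.}, 36:2050--2091, 2008.

\bibitem{HM11} M. Hairer and J. C. Mattingly. A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs. \emph{Electron. J. Probab.}, 16:658--738, 2011.

\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields}, 149:223--259, 2011.

\bibitem{HMR} Y. Hu, P.-Y. Madec and A. Richou. A probabilistic approach to large time behavior of mild solutions of HJB equations in infinite dimension. \emph{SIAM J. Control Optim.}, 53:378--398, 2015.

\bibitem{Kendall} W. S. Kendall. Coupling all the L\'evy stochastic areas of multidimensional Brownian motion. \emph{Ann. Probab.}, 35:935--953, 2007.

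\bibitem{KP} W. S. Kendall and C. J. Price. Coupling iterated Kolmogorov diffusions. \emph{Electron. J. Probab.}, 9:382--410, 2004.

\bibitem{Krylov} N. V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{LR} T. Lindvall and L. C. G. Rogers. Coupling of multidimensional diffusions by reflection. \emph{Ann. Probab.}, 14:860--872, 1986.

\bibitem{LX} Z. Liu and S. Xiang. Asymptotic strong Feller and weak observability inequality. arXiv:2607.17177, 2026.

\bibitem{NPX} V. Nersesyan, X. Peng and L. Xu. Large deviations principle via Malliavin calculus for the Navier--Stokes system driven by a degenerate white-in-time noise. arXiv:2201.12977, 2022.

\end{thebibliography}

\end{document}
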